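# Bayesian Spatial Adaptation in Several Dimensions: The Number of Trees Matters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian CART adapts to local smoothness in the supremum norm when there is one predictor. With several predictors, the rate theory for Bayesian CART and Bayesian additive regression trees (BART) concerns integrated losses. We show that the univariate conclusion fails in every dimension $d\ge2$. With the standard priors and any fixed number of trees, the worst-case pointwise error over an $\alpha$-Hölder ball is at least the minimax rate for dimension $d+\lfloor d^2/4\rfloor/(2\alpha)$, up to a factor $n^{o(1)}$. The failure affects the posterior mean, pointwise credible intervals and subgroup averages, and it persists with $o((\log n/\log\log n)^{d-1})$ trees. We then show that a prior on the number of trees removes the obstruction. With a geometric number of standard trees, the posterior recovers the averages over all rectangular subgroups simultaneously, at the rate of their sample means. With a geometric number of dyadic trees and suitable split probabilities, it satisfies a local oracle inequality in the supremum norm. It thereby adapts, up to $n^{o(1)}$, to spatially varying smoothness, anisotropy, active variables and additive structure. The same tree prior loses a power of $n$ when the number of trees is fixed.

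## 1. Spatial Adaptation with Trees

Regression trees are expected to choose their resolution locally. They can split often where the regression function is rough, and only along the predictors that matter there. This is a multivariate form of the spatial adaptation studied by Donoho and Johnstone [6], and it is a common explanation for the success of Bayesian CART [3] and BART [4]. It matters most when the target is a value at a point or an average over a small subgroup.

Ročková and Rousseau [15] justified this expectation for one predictor. Building on Castillo and Ročková [1], they proved that dyadic Bayesian CART attains the local minimax rate at all points simultaneously, up to a logarithm. Their argument identifies a tree with a set of Haar coefficients. That identification is lost when a tree chooses among several predictors, or when several such trees are added.

The multivariate theory has concentrated on $L^2$ losses. Near-minimax contraction is known for Hölder, sparse, additive and piecewise anisotropic functions [10, 12, 16, 17], and there are parallel results for optimal decision trees [22]. Priors on the number of trees appear in [12, 17], although a fixed number suffices for $L^2$ optimality over Hölder balls. Heo and Jeong [8] give an $L^2$ lower bound showing that BART need not exploit a rotated ridge structure. Their bound equals the usual $d$-dimensional rate.

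Local guarantees are available for other methods. These include anisotropic kernel selection [11] and spike-and-slab wavelet priors [9, 23]. Xu, Cai and Tan [21] obtain pointwise adaptation for greedy CART under a sufficient impurity decrease condition and further structural assumptions. Without such assumptions, greedy CART can behave poorly at points because it favors cuts near the boundary [2]. To our knowledge, the supremum-norm optimality of multivariate BART has been neither proved nor disproved.

We obtain three results.

1. Bayesian CART, and BART with a fixed or slowly growing number of trees, miss the pointwise minimax rate by a power of $n$ whenever $d\ge2$ (Theorem 1). This occurs even when the smoothness is constant.
2. Giving the number of trees a geometric prior, while keeping the standard tree prior, makes all rectangular subgroup averages accurate. No assumption on the regression function is needed (Theorem 2).
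3. A geometric number of dyadic trees, with split probabilities that decrease in steps, is spatially adaptive in the supremum norm in every dimension, up to a factor $n^{o(1)}$ (Theorem 3).

Section 2 introduces the model and the priors. Sections 3 and 4 treat fixed and random numbers of trees. Section 5 discusses limitations, and Section 6 contains all proofs.

## 2. Statistical Setting

We observe $D_n=\{(X_i,Y_i)\}_{i=1}^n$, where
$$
Y_i=f_0(X_i)+\varepsilon_i,\qquad \varepsilon_i\stackrel{iid}{\sim}\mathcal N(0,1).\tag{2.1}
$$
The $X_i$ are iid and independent of the errors. Their density $p_X$ on $[0,1]^d$ is positive and Hölder continuous of some order. The dimension $d$ is fixed, and the priors do not use $p_X$.

A *box* is a product of intervals. For a set $B$, let $|B|$ be its volume and $n_B$ its number of design points. When $n_B\ge1$, put
$$
\operatorname{av}_B(f)=n_B^{-1}\sum_{X_i\in B}f(X_i).
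$$
We write $\|\cdot\|_n$ and $\langle\cdot,\cdot\rangle_n$ for the empirical $L^2$ norm and inner product. Distances in $[0,1]^d$ are in the maximum norm. A *dyadic box of depth* $l$ is obtained from $[0,1]^d$ by $l$ midpoint splits along arbitrary coordinates, so its volume is $2^{-l}$.

### 2.1. Spatially Inhomogeneous Functions

For $0<\alpha\le1$, the homogeneous Hölder ball is
$$
\mathcal H^\alpha=\{f:\ \|f\|_\infty\le1,\ |f(x)-f(y)|\le|x-y|^\alpha\}.
$$
Its minimax rate in the supremum norm is $(\log n/n)^{\alpha/(2\alpha+d)}$ [18].

In several dimensions, the relevant predictors and their interactions can also change from place to place. We summarize this by a function $d_*:[0,1]^d\to(0,\infty)$.

**Definition 1.** A function $f$ with $\|f\|_\infty\le1$ belongs to $\mathcal C(d_*,M,\eta)$ if the following holds for every $x$. On the ball of radius $\eta$ around $x$, $f$ is a sum of at most $M$ functions $h$, each satisfying
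$$
|h(y)-h(y')|\le M\sum_{i\in I}|y_i-y_i'|^{\alpha_i},\qquad \sum_{i\in I}\alpha_i^{-1}\le d_*(x).
$$
The set $I\subset\{1,\dots,d\}$ and the exponents $\alpha_i\in(0,1]$ may depend on $h$ and on $x$.

The benchmark rate at $x$ is the anisotropic rate $n^{-1/(2+d_*(x))}$. Isotropic smoothness $t$ corresponds to $d_*=d/t$ and gives $n^{-t/(2t+d)}$.

### 2.2. Forest Priors

A tree $\mathcal T$ partitions $[0,1]^d$ into $|\mathcal T|$ boxes, called leaves, by successive axis-parallel splits. A forest with $m$ trees represents
$$
f=\sum_{t=1}^m\ \sum_{C\text{ leaf of }\mathcal T_t}\beta_{t,C}\,\mathbb I_C,\qquad
\mathcal T_t\stackrel{iid}{\sim}\nu,\quad \beta_{t,C}\stackrel{iid}{\sim}\mathcal N(0,\tau^2).\tag{2.2}
$$
Bayesian CART has $m=1$, and the usual choice for BART is $m=200$. Under $\nu$, a node at depth $l$ is split with probability $p_l$ along a uniformly chosen coordinate. We consider two families.

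*Standard tree priors.* Here $p_l$ is $p_0(1+l)^{-\upsilon}$, $p_0\Gamma^{-l}$ or $p_0\Gamma^{-l^2}$, with fixed $0<p_0\le1$, $\upsilon>0$ and $\Gamma>1$. These include the choices in [3, 4, 15, 16]. The cut follows one of three rules:

- it is the midpoint of the chosen side;
- it is uniform on that side;
- it is uniform among the observed values in the node that leave both children non-empty, and a node with no such value is a leaf.

*The staircase prior.* For large $n$, put
$$
J=\lceil(\log n)^{1/4}\rceil,\quad r=\Big\lfloor\frac{\log_2n}{dJ}\Big\rfloor,\quad \Delta=dr,\quad R=e^{\sqrt{\log n}},\quad \lambda_k=2^\Delta R^k.\tag{2.3}
$$
Every tree starts from the regular grid $\mathcal Q$ of cubes of side $2^{-r}$. These cubes have depth $\Delta$. All further cuts are at midpoints, with
$$
p_l=e^{-\lambda_{k+1}}\quad\text{for } k\Delta\le l<(k+1)\Delta,\quad 1\le k\le J-2,\tag{2.4}
$$
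and nodes of depth $(J-1)\Delta$ are leaves. This prior depends only on $n$ and $d$. Note that $\lambda_J=\exp\{O((\log n)^{3/4})\}=n^{o(1)}$.

## 3. Forests with a Fixed Number of Trees

The lower bound uses two properties of the tree prior. Large trees must be unlikely, and grids of every aspect ratio must receive some mass. Conditions of this kind also underlie the $L^2$ theory.

**Assumption 3.1.** There is a sequence $\kappa=\kappa_n=n^{o(1)}$, with $\kappa\ge(\log n)^d$ and $\kappa^{-1}\le\tau^2\le\kappa$, such that for each fixed $c>0$ the following hold with design probability tending to one.

(a) $\int e^{|\mathcal T|/\kappa}\,d\nu\le e$.

(b) Whenever $K_1,\dots,K_d\ge\kappa$ are powers of two with $K=\prod_iK_i\le n^{1-c}$,
$$
\nu\big(|\mathcal T|=K,\text{ and the $i$th side of every leaf is at most }2/K_i\text{ for all }i\big)\ge e^{-\kappa K}.
$$

**Lemma 1.** *The standard tree priors satisfy (a) and (b) with $\kappa=(\log n)^{d+2}$. The staircase prior satisfies them with $\kappa=2\lambda_J$.*

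The assumption allows both a constant $\tau$ and the usual scaling $\tau^2\propto1/m$.

**Theorem 1.** *Let $d\ge2$ and $0<\alpha\le1$. Consider the prior (2.2) under Assumption 3.1, with a deterministic number of trees*
$$
m=o\big((\log n/\log\kappa)^{d-1}\big).
$$
*Define*
$$
\rho=\frac{\alpha}{2\alpha+d+\lfloor d^2/4\rfloor/(2\alpha)}.
$$
*There are functions $f_0=f_{0,n}\in\mathcal H^\alpha$ and numbers $\delta_n=n^{-\rho+o(1)}$ with the following properties.*

*(i) For some deterministic points $x_n$,*
$$
E_{f_0}\Pi\big[f(x_n)\le f_0(x_n)-\delta_n/2\mid D_n\big]\to1.
$$

*(ii) For some deterministic sets $S_n$, each a union of $n^{o(1)}$ disjoint boxes,*
$$
E_{f_0}\Pi\big[\operatorname{av}_{S_n}(f_0-f)\ge\delta_n/2\mid D_n\big]\to1,
$$
*although $n|S_n|\delta_n^2\ge n^{c}$ for some $c>0$.*

*(iii) The posterior mean $\bar f$ satisfies $P_{f_0}(\|\bar f-f_0\|_\infty\ge\delta_n/2)\to1$.*

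Sections 6.1 and 6.2 prove the lemma and the theorem.

For Lipschitz functions, $\rho$ is $2/9$ when $d=2$ and $2/49$ when $d=10$. The minimax exponents are $1/4$ and $1/12$. For large $d$, $\rho$ is of order $d^{-2}$. Part (i) also shows that equal-tailed credible intervals for $f(x_n)$, at any fixed level, have coverage tending to zero.

The mechanism is easiest to see informally for one tree and $f_0(x)=g(x_1)+b(x_2)$. A rapidly oscillating $g$ forces the tree into many thin strips. A narrow bump $b$ must then be paid for separately in each strip. The bump can be highly significant in the whole sample and still be too weak in any one strip to justify a split. The inefficiency of a single tree on additive functions is known in $L^2$ [19]. Here it causes a loss relative to the full $d$-dimensional rate. In a forest, another tree could fit the bump, so the main step of the proof is to construct a function that occupies all $m$ trees at almost every point.

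**Remark 1.** Conclusion (iii) also holds for a minimizer of $\sum_i(Y_i-f(X_i))^2+\lambda\cdot\#\{\text{leaves}\}$ over sums of $m$ trees, when $C\log n\le\lambda\le\kappa$ and $C$ is large. In particular, it holds for optimal decision trees. We verify this at the end of Section 6.2.

## 4. Forests with a Random Number of Trees

We now take $\tau=1$ in (2.2) and let
$$
\Pi(m=k)=2^{-k},\qquad k\ge1.\tag{4.1}
$$
One more tree can then always be added, at a cost that does not depend on the existing trees.

### 4.1. Subgroup Averages

**Theorem 2.** *Assume (4.1) and a standard tree prior with $p_0<1$ and cuts at observed values. There is a constant $C$, depending only on $d$ and the split probabilities, such that for every $f_0$ and every $n\ge2$,*
$$
E_{f_0}\Pi\Big[\,|\operatorname{av}_B(f-f_0)|>C\sqrt{\log n/n_B}\ \text{ for some box $B$ with } n_B\ge1\,\Big|\,D_n\Big]\le\frac2n .
$$

See Section 6.3 for the proof.

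Summing over the boxes of the set $S_n$ in Theorem 1 bounds the error there by $n^{o(1)}(n|S_n|)^{-1/2}$. This is smaller than $\delta_n$ by a power of $n$.

### 4.2. Uniform Local Adaptation

Accurate averages do not exclude spikes on very small leaves. The staircase prior excludes these too. For $Q\in\mathcal Q$ and $l\ge\Delta$, let $e_l(Q)$ be the supremum distance on $Q$ between $f_0$ and the linear span of
$$
\{\mathbb I_B:\ B\subset Q\text{ a dyadic box of depth at most }l\}.
$$
Boxes of all shapes are allowed together. If $Q(x)$ is the cube containing $x$, the oracle error at $x$ is
$$
\epsilon_n(x;f_0)=\min_{l\ge\Delta}\Big\{e_l(Q(x))+\sqrt{2^l/n}\Big\}.
$$

**Theorem 3.** *Let $d\ge1$, and assume (4.1) and the staircase prior. There is a constant $C$ such that, with $M_n=\exp\{C(\log n)^{3/4}\}$,*
$$
\sup_{\|f_0\|_\infty\le1}E_{f_0}\Pi\Big[\sup_{x\in[0,1]^d}\frac{|f(x)-f_0(x)|}{\epsilon_n(x;f_0)}>M_n\,\Big|\,D_n\Big]\to0.
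$$

**Corollary 1.** *Fix $M$. With a larger $C$, uniformly over $d_*$, $\eta\ge2^{-r}$ and $f_0\in\mathcal C(d_*,M,\eta)$,*
$$
E_{f_0}\Pi\Big[\sup_{x\in[0,1]^d}n^{1/(2+d_*(x))}|f(x)-f_0(x)|>M_n\,\Big|\,D_n\Big]\to0.
$$

Both statements are proved in Section 6.4.

The corollary covers the $d$-dimensional version of the locally Hölder classes of [15] with a continuous exponent $t(\cdot)\in(0,1]$. To see this, take $\eta=2^{-r}$ and $d_*(x)=d/\min_{|y-x|\le\eta}t(y)$. The resulting rate is $n^{-t(x)/(2t(x)+d)+o(1)}$, uniformly in $x$. Where $f_0$ is locally additive, the corollary gives the univariate rate.

Theorems 1 and 3 both apply to the staircase prior. Over $\mathcal H^\alpha$, its supremum-norm exponent is $\alpha/(2\alpha+d)$ under (4.1), and at most $\rho$ for every fixed $m$. The gap is therefore due to the number of trees alone.

## 5. Discussion

In one dimension, a single tree suffices for spatial adaptation. In higher dimensions, the freedom to choose split coordinates lets one feature hide another, and no fixed number of trees prevents this. Theorem 1 does not apply to trees forced to split all coordinates equally often, but such trees give up anisotropy and variable selection.

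Several questions remain open. Theorem 1 is a worst-case statement, with $f_0$ depending on $n$, and we do not claim that $\rho$ is the exact exponent. Theorem 3 loses a factor that is subpolynomial but larger than any power of $\log n$. Its split probabilities were chosen for the proof and are not a finite-sample recommendation. We do not know whether Theorem 3 holds with standard split probabilities, or with a deterministic number of trees beyond the range of Theorem 1.

## 6. Proofs

Constants $C,c$ may change from line to line. They do not depend on $n$, $m$ or $f_0$. Except in Section 6.3, $n$ is taken sufficiently large. Notation introduced in a construction is local to its subsection.

### 6.1. Proof of Lemma 1

Choose $l_0$ such that $p_l\le1/8$ for $l\ge l_0$. It is a constant for the standard priors, and we take $l_0=\Delta$ for the staircase prior.

A subtree rooted at depth $l_0$ satisfies $E\,2^{\#\text{leaves}}\le4$. This follows by induction on a truncation depth, since $2+4^2/8=4$. Hence $E\,2^{|\mathcal T|}\le4^{2^{l_0}}$. Jensen's inequality gives $Ee^{|\mathcal T|/\kappa}\le\exp(2^{l_0+1}/\kappa)\le e$, which is (a).

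For (b), split coordinate $i$ exactly $\log_2K_i$ times along every branch, in a fixed order. For the staircase prior, begin with the splits that form $\mathcal Q$. Require each cut to lie within relative distance $(\log n)^{-2}$ of the midpoint. The final sides are then $(1+o(1))/K_i$.

Given that a node is split, a suitable coordinate and cut have probability at least $1/(dn)$. For cuts at observed values, this uses the event that every box of volume at least $n^{-1+c/2}$ contains a design point. Each such box contains a dyadic box of comparable volume, so a union bound shows that the event has probability tending to one.

Each split therefore has probability at least $e^{-\kappa/2}$, and each final node stops with probability at least $7/8$. This gives (b). $\square$

### 6.2. Proof of Theorem 1

Increasing $\kappa$ by at most a factor of two preserves the assumptions, so let $\kappa$ be a power of two. Note that $m\le\kappa$. We use the following fixed powers of $\kappa$:
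$$
\omega=\kappa^{-2^{d+2}},\quad \zeta=\omega^{2d+1},\quad H=\frac{\kappa^3}{\zeta\omega},\quad G=\kappa^5H^d,\quad A=\frac\kappa\omega,\quad A'=\frac{GA^{d-1}}\omega,\quad \Lambda=\kappa AA'.
$$

#### 6.2.1. The Regression Function

We take $f_0=g+b$, where $g$ occupies the trees and $b$ is the signal they miss.

Let $j=\lfloor d/2\rfloor$ and $s=\lceil m^{1/(d-1)}\rceil$. The condition on $m$ gives $\Lambda^s=n^{o(1)}$. Choose distinct vectors $e_1,\dots,e_m\in\mathbb Z^d$ whose first $d-1$ entries lie in $\{0,\dots,s-1\}$ and whose entries sum to zero. For a power of two $N$, define the frequencies
$$
N_{ti}=N\Lambda^{e_{ti}}\quad(i\le j),\qquad N_{ti}=\Lambda^{ds+e_{ti}}\quad(i>j).
$$
The product $W=\prod_iN_{ti}$ does not depend on $t$. Moreover,
$$
\text{for every ordered pair }t\ne t'\text{ there is an $i$ with }N_{ti}\ge\Lambda N_{t'i}.\tag{6.1}
$$
Set
$$
g=\sum_{t=1}^mg_t,\qquad g_t(x)=a\prod_{i=1}^d\sin(2\pi N_{ti}x_i),\qquad a^2=\frac{WH^{d+2}}n,\qquad U=\kappa^3WH^d.
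$$
Let $N$ be the largest power of two with $4\pi dm\,a\,(N\Lambda^{ds})^\alpha\le1$. Then
$$
N=n^{\frac1{2\alpha+j}+o(1)},\qquad a=n^{-\frac{\alpha}{2\alpha+j}+o(1)},\qquad U=n^{\frac j{2\alpha+j}+o(1)}.
$$
All frequencies are powers of two between $1$ and $N\Lambda^{ds}$. The $\alpha$-Hölder constant of $g$ is therefore at most $1/2$.

Write $x=(u,z)\in[0,1]^j\times[0,1]^{d-j}$. Divide the second factor into cubes of side $1/M$, where $M=\Lambda^{2ds+1}$, and let $\mathcal Z$ be the set of their centers. Define
$$
b(x)=\delta\min\{1,(2-\operatorname{dist}(z,\mathcal Z)/h)_+\},\qquad \delta=h^\alpha/2,\qquad S=\{b=\delta\},
$$
where $h$ solves $n\delta^2(2hM)^{d-j}=U$. Since $h$ decays polynomially and $M=n^{o(1)}$, the bumps are disjoint and
$$
n\delta^2|S|=U,\qquad \delta=n^{-\frac{2\alpha^2}{(2\alpha+j)(2\alpha+d-j)}+o(1)}=n^{-\rho+o(1)},\qquad ma=o(\delta).\tag{6.2}
$$
The Hölder constant of $b$ is at most $1/2$, so $f_0\in\mathcal H^\alpha$. The set $S$ consists of $M^{d-j}=n^{o(1)}$ boxes, and $f_0\ge\delta-ma$ on $S$. We take $\delta_n=\delta$ and $S_n=S$.

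#### 6.2.2. Small Forests That Fit $g$ Miss $b$

The next lemma is deterministic. It places no bound on the leaf values, so it allows arbitrary cancellation between trees.

**Lemma 2.** *Let $f$ be a sum of $m$ trees with at most $GW$ leaves in total, and suppose that $|\{|f-g|>\zeta a\}|\le\omega$. Then*
$$
|S\cap\{|f|>2ma\}|\le C\kappa^{-3}|S|.
$$

*Proof.* Call a leaf *tiny* if its volume is less than $\omega/(GW)$. The volumes of the tiny leaves sum to at most $\omega$. The volumes of all leaves sum to $m$.

Say that a leaf with sides $c_1,\dots,c_d$ has *type* $t$ if it is not tiny and $c_iN_{ti}\le A$ for all $i$. For such a leaf $\prod_ic_iN_{ti}\ge\omega/G$, so
$$
1/A'\le c_iN_{ti}\le A\quad\text{for all }i.\tag{6.3}
$$
By (6.1) and $\Lambda>AA'$, a leaf has at most one type. Let $E_t$ be the union of the leaves of type $t$ over all trees.

*Step 1: each $E_t$ covers almost the whole cube.* Fix $t$ and consider the grid with sides $1/N_{ti}$. Draw $x^0$ uniformly from $[0,1]^d$, and then draw $x^1$ uniformly from the grid cell containing $x^0$. For $\sigma\in\{0,1\}^d$, the corner $x^\sigma=(x_1^{\sigma_1},\dots,x_d^{\sigma_d})$ is uniform on $[0,1]^d$. Define the mixed difference
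$$
\nabla v=\sum_\sigma(-1)^{\sigma_1+\dots+\sigma_d}v(x^\sigma).
$$
For a leaf $B=\prod_iB_i$ with sides $c_i$, we have $\nabla\mathbb I_B=\prod_i\{\mathbb I_{B_i}(x_i^0)-\mathbb I_{B_i}(x_i^1)\}$, and the factors are independent. The $i$th factor can be non-zero only if one of the two points lies in $B_i$ and their grid interval contains an endpoint of $B_i$. Hence
$$
P(\nabla\mathbb I_B\ne0)\le2^d\prod_i\min(c_i,1/N_{ti}).
$$
This is always at most $2^d|B|$, and it is at most $2^d|B|/A$ if some $c_iN_{ti}>A$. Outside an event of probability $2^d(\omega+m/A)\le C\omega$, every leaf not of type $t$ therefore has $\nabla\mathbb I_B=0$. If, in addition, all corners lie outside $E_t$, then $\nabla f=0$.

We next show that $\nabla f=0$ is unlikely. The variable $\nabla g_t/a$ is a product of $d$ factors distributed as $\sin\vartheta-\sin\vartheta'$, with independent uniform angles. Since $P(|\sin\vartheta-\sin\vartheta'|\le y)\le C\sqrt y$, we have $|\nabla g_t|\ge a\omega^{2d}$ except with probability $C\omega$. For $t'\ne t$, (6.1) gives $|\nabla g_{t'}|\le2^d\pi a/\Lambda$. Finally, $|\nabla(f-g)|\le2^d\zeta a$ except with probability $2^d\omega$. As $m/\Lambda\le\zeta=o(\omega^{2d})$, it follows that $P(\nabla f=0)\le C\omega$.

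Thus all corners lie outside $E_t$ with probability at most $C\omega$. On the other hand, every measurable set $F$ satisfies
$$
E\prod_\sigma\mathbb I_F(x^\sigma)\ge|F|^{2^d}.
$$
This is the box-norm inequality familiar from [7]. It follows by applying Cauchy–Schwarz once in each coordinate within a grid cell, and then Jensen's inequality over the cells. Taking $F=E_t^c$ gives
$$
|E_t^c|\le C\omega^{2^{-d}}=C\kappa^{-4}.
$$

*Step 2: no tree is left for $b$.* Outside a set of volume $Cm\kappa^{-4}\le C\kappa^{-3}$, a point lies in leaves of all $m$ types. It lies in exactly $m$ leaves, one from each tree. Therefore every leaf containing it has a type.

The *fiber* of $x=(u,z)$ is the product of $\{u\}$ and the cube of side $1/M$ containing $z$. For $i>j$ we have $M\ge\Lambda N_{ti}$, so (6.3) gives $c_i\ge\kappa A/M$ for every leaf $B$ that has a type. The points of such a leaf whose fiber is not contained in it have volume at most $2d|B|/(\kappa A)$. Summed over leaves, this is at most $2d\omega$.

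Consequently, $f$ is constant on every fiber outside a union of fibers of volume $C\kappa^{-3}$. The fibers on which $|f-g|>\zeta a$ everywhere have total volume at most $\omega$. On each remaining fiber, $|f|\le ma+\zeta a\le2ma$. The set $S$ occupies the same proportion of every fiber, and the lemma follows. $\square$

#### 6.2.3. The Posterior Is Small and Fits $g$

Let $K(f)$ be the total number of leaves of the forest, and set
$$
\mathcal F=\{f:\ K(f)\le C_0\kappa U,\ \ n\|f-f_0\|_n^2\le C_0\kappa^2U\}.
$$
The next lemma is a standard prior-mass argument. Combining a bound on the leaf count with an approximation lower bound is also the strategy of [8].

**Lemma 3.** *For a large constant $C_0$, $\Pi(\mathcal F^c\mid D_n)\le e^{-U}$ with probability tending to one.*

*Proof.* Apply Assumption 3.1(b) to tree $t$ with $K_i=HN_{ti}$. On each of the resulting $WH^d$ leaves, $g_t$ varies by at most $Ca/H$. Require the leaf value to be within $a/H$ of the value of $g_t$ at the center of the leaf. Each such requirement has probability at least $e^{-C\kappa}$.

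This defines a set $\mathcal B$ of forests with $\Pi(\mathcal B)\ge e^{-C\kappa mWH^d}\ge e^{-U}$. On $\mathcal B$ we have $n\|f-g\|_\infty^2\le Cm^2WH^d\le U$. By (6.2), $n\|b\|_n^2\le CU$ with probability tending to one, and then $n\|f-f_0\|_n^2\le CU$ on $\mathcal B$.

The log-likelihood ratio is $\ell(f)=n\langle\varepsilon,f-f_0\rangle_n-n\|f-f_0\|_n^2/2$. Given the design, the prior average of its first term over $\mathcal B$ is centered Gaussian with variance at most $CU$. By Jensen's inequality, $\int e^\ell d\Pi\ge e^{-C_1U}$ with probability tending to one.

Assumption 3.1(a) gives $\Pi(K>C_0\kappa U)\le e^{m-C_0U}$. Since $e^{\ell(f)}$ has conditional mean one, Markov's inequality shows that, for large $C_0$, this set has posterior mass at most $e^{-2U}$ with probability tending to one.

Boxes pick out at most $(n+1)^{2d}$ subsets of the design. For forests with $K$ leaves, the vectors $((f-f_0)(X_i))_i$ thus lie in at most $(n+1)^{2dK}$ subspaces of dimension at most $K+1$. A chi-square tail bound and a union bound give, with probability tending to one and for all forests,
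$$
n|\langle\varepsilon,f-f_0\rangle_n|\le C\sqrt{K(f)\log n}\ \sqrt n\|f-f_0\|_n.\tag{6.4}
$$
If $K(f)\le C_0\kappa U$ and $n\|f-f_0\|_n^2>C_0\kappa^2U$, then (6.4) and $\log n=o(\kappa)$ imply $\ell(f)\le-C_0\kappa^2U/4$. These forests also have posterior mass at most $e^{-2U}$. $\square$

#### 6.2.4. Completion of the Proof

We use the Vapnik–Chervonenkis inequality [5, Theorem 12.5]. For $n$ iid points and a class of sets with shatter coefficient $\mathsf s(n)$, it states that
$$
P\big(\sup|P_n-P|>y\big)\le8\,\mathsf s(n)e^{-ny^2/32}.
$$
Fix a function $v$ and a level $y_0$. Consider the sets $\{|f-v|>y_0\}$, where $f$ is a linear combination of $K$ box indicators. Once the points in each box are specified, the points in such a set are determined by the signs of $2n$ affine functions on $\mathbb R^K$. Hence $\log\mathsf s(n)\le CK\log n$.

The following statements hold simultaneously for all $f\in\mathcal F$, with probability tending to one.

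First, $n\|f-g\|_n^2\le C\kappa^2U$. The fraction of design points with $|f-g|>\zeta a$ is therefore at most
$$
\frac{C\kappa^2U}{n\zeta^2a^2}=\frac{C\kappa^5}{(H\zeta)^2}=o(\omega).
$$
The Vapnik–Chervonenkis error is $O(\kappa\sqrt{U/n})$, which is polynomially small and hence $o(\omega)$. Since $p_X$ is bounded below and $C_0\kappa U\le GW$, Lemma 2 applies to $f$.

By Lemma 3 and Fubini's theorem,
$$
\frac1{|S|}\int_SE_{f_0}\Pi\big[|f(x)|>2ma\mid D_n\big]\,dx\to0.
$$
Choose $x_n\in S$ at which the integrand is at most its average. Since $f_0(x_n)\ge\delta-ma$ and $ma=o(\delta)$, this proves (i).

Next, $n_S\asymp n|S|=U/\delta^2$. Apply the Vapnik–Chervonenkis inequality to the design points in $S$, conditionally on their number. The error is $O(\kappa\sqrt{U/n_S})=O(\kappa\delta)=o(\kappa^{-3})$. Thus $|f|>2ma$ at a fraction at most $C\kappa^{-3}$ of these points. Also,
$$
\operatorname{av}_S(f^2)\le C\delta^2+C\kappa^2U/n_S\le C\kappa^2\delta^2.
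$$
By Cauchy–Schwarz,
$$
\operatorname{av}_S(|f|)\le2ma+C\kappa^{-1/2}\delta=o(\delta).\tag{6.5}
$$
Together with (6.2), this proves (ii).

Given the trees, the posterior of $(f(X_i))_i$ is Gaussian. Its covariance is at most the identity, and its mean has squared norm at most $\sum_iY_i^2$. The contribution of $\mathcal F^c$ to $\operatorname{av}_S(|\bar f|)$ is therefore at most $e^{-U/2}(n+\sum_iY_i^2)^{1/2}=o_P(\delta)$. With (6.5), this proves (iii). $\square$

For Remark 1, compare the minimizer $\hat f$ with the forest that approximates each $g_t$ on the regular grid with sides $1/(HN_{ti})$. With probability tending to one,
$$
n\|\hat f-f_0\|_n^2+\lambda K(\hat f)\le CU+2n\langle\varepsilon,\hat f-f_0\rangle_n.
$$
By (6.4) and $\lambda\ge C\log n$, both terms on the left are $O(U)$. Thus $\hat f\in\mathcal F$, and (6.5) applies.

### 6.3. Proof of Theorem 2

Fix the data and write $L(f)=\exp\{-\frac12\sum_i(Y_i-f(X_i))^2\}$. Let $\mu$ be the prior law of the function represented by one tree. Under (4.1), the law of $f$ is $\Pi=\sum_{m\ge1}2^{-m}\mu^{*m}$, so $\Pi*\mu^{*s}\le2^s\Pi$. Consequently,
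$$
L^*(f):=\sum_{s\ge1}4^{-s}\int L(f+h)\,d\mu^{*s}(h)\quad\text{satisfies}\quad\int L^*d\Pi\le\int L\,d\Pi.\tag{6.6}
$$
This is an analogue of the insertion identity for Gibbs point processes [14].

Say that a box $B$ has *price at most* $w$ if
$$
\int\mathbb I\{\text{some leaf of $\mathcal T$ contains the same design points as }B\}\,(1+n)^{-|\mathcal T|/2}\,d\nu\ge4e^{-w}.
$$

**Lemma 4.** *(a) For boxes $B_1,\dots,B_s$, real numbers $c_i$ and iid standard normal $\xi_i$,*
$$
L\Big(f+\sum_ic_i\mathbb I_{B_i}\Big)\le(1+n)^{s/2}e^{\sum_ic_i^2/2}\,E_\xi L\Big(f+\sum_i\xi_i\mathbb I_{B_i}\Big).
$$

*(b) If $s\ge1$ and each $B_i$ has price at most $w$, then*
$$
L\Big(f+\sum_ic_i\mathbb I_{B_i}\Big)\le e^{sw+\sum_ic_i^2/2}L^*(f).
$$

*(c) If $B$ has price at most $w$ and $Z_B(f)=\sum_{X_i\in B}(Y_i-f(X_i))$, then for $y>0$,*
$$
\Pi\big[Z_B(f)^2>2(1+n_B)(w+y)\mid D_n\big]\le e^{-y}.
$$

*Proof.* For (a), change the law of $\xi_i$ to $\mathcal N(c_i,v)$, with $v=1/(1+n)$, and apply Jensen's inequality. Coordinate $i$ contributes relative entropy $(c_i^2+v-1-\log v)/2$. Its variance lowers the expected log-likelihood by at most $nv/2$. These two terms sum to $\{c_i^2+\log(1+n)\}/2$.

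For (b), keep only the $s$th term of $L^*$, and restrict the $i$th new tree to have a leaf matching $B_i$. Apply (a) to all leaves of the $s$ trees, with coefficient $c_i$ on the matching leaf and zero on the others. Then integrate over the trees.

For (c), apply (b) with $s=1$ and $c_1=Z_B(f)/(1+n_B)$. This gives
$$
L(f)\exp\Big\{\frac{Z_B(f)^2}{2(1+n_B)}-w\Big\}\le L^*(f).
$$
Now use (6.6) and Markov's inequality. $\square$

To prove the theorem, let $B$ be a box with $n_B\ge1$. Its design points can be isolated by at most $2d$ admissible cuts: for each face of $B$ in turn, cut off the remaining points beyond that face, if there are any. The resulting tree has at most $2d+1$ leaves and prior probability at least $cn^{-2d}$. Hence $B$ has price at most $C\log n$.

Apply Lemma 4(c) to the at most $(n+1)^{2d}$ distinct subsets of the design defined by boxes. With posterior probability at least $1-1/n$, all of them satisfy $|Z_B(f)|\le C\sqrt{n_B\log n}$. With probability at least $1-1/n$, the same bound holds for all the sums $\sum_{X_i\in B}\varepsilon_i$. The difference of the two quantities is $n_B\operatorname{av}_B(f_0-f)$. $\square$

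### 6.4. Proof of Theorem 3

In each cube we identify an oracle depth and show that the posterior does not split beyond it. The univariate proofs in [1, 15] delete one deep split at a time. In a forest, a deep leaf may be compensating for other trees, so deletion can be costly. We instead remove all deep splits in the cube together, and restore their coarse component with new shallow trees. The steps in (2.4) make this exchange favorable.

We write $x\preceq y$ if $x\le R^{o(1)}y$, where the $o(1)$ term depends only on $d$ and $p_X$. In particular, $\preceq$ absorbs powers of $\log n$.

#### 6.4.1. Haar Functions and the Design

Fix $Q\in\mathcal Q$. Let $V_k$ be the span of the indicators of dyadic boxes in $Q$ of depth at most $k\Delta$, and put $D=(1+\log_2n)^d$.

We use the tensor-product Haar system on $Q$, with an independent scale in each coordinate, as in [13]. Each factor is either the indicator of the side of $Q$ or the difference of the indicators of the two halves of a dyadic subinterval. The products $\psi$ are normalized in Lebesgue $L^2$. The support of $\psi$ consists of at most $2^d$ congruent dyadic boxes, on which $\psi=\pm|\operatorname{supp}\psi|^{-1/2}$. We call their common depth the depth of $\psi$, and consider only depths up to $(J-1)\Delta$.

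At most $D$ of these functions are non-zero at any point. The expansion of the indicator of a dyadic box $B\subset Q$ involves only functions that are constant and non-zero on $B$. There are at most $D$ of them, none is deeper than $B$, and each term satisfies
$$
\|\langle\mathbb I_B,\psi\rangle\psi\|_\infty\le1.\tag{6.7}
$$
In particular, the Haar functions of depth at most $k\Delta$ form an orthonormal basis of $V_k$.

Let $\bar p$ be the average of $p_X$ on $Q$, and set $\langle u,v\rangle_Q=(n\bar p)^{-1}\sum_{X_i\in Q}u(X_i)v(X_i)$. For some $c_0>0$ and $\theta=n^{-c_0/J}$, with probability tending to one,
$$
|\langle u,v\rangle_Q-\langle u,v\rangle|\le\theta\|u\|_2\|v\|_2\quad\text{for all }Q\in\mathcal Q\text{ and }u,v\in V_{J-1}.\tag{6.8}
$$
To prove this, note first that Hölder continuity gives $|p_X/\bar p-1|\le n^{-c/J}$ on $Q$. The expected Gram matrix of the Haar basis is therefore this close to the identity in operator norm.

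Next we use the matrix Chernoff bound [20, Theorem 1.1]. Suppose that independent positive semidefinite matrices of order $v$ have norms at most $b$, and that the mean of their sum has spectrum in $[\mu_-,\mu_+]$. For $0<y\le1$, the sum then has spectrum in $[(1-y)\mu_-,(1+y)\mu_+]$, except with probability $2v\exp\{-y^2\mu_-/(3b)\}$. Here $v\le n$, and $b\le CDn^{-1/J}$ because
$$
\sum_\psi\psi(x)^2\le D\,2^{(J-1)\Delta}\le Dn^{1-1/J}\le n.\tag{6.9}
$$
Taking $y=n^{-1/(3J)}$ and summing over the cubes proves (6.8).

There are at most $n$ dyadic boxes of depth at most $(J-1)\Delta$. With probability tending to one, they all satisfy $|\sum_{X_i\in B}\varepsilon_i|\le\sqrt{n_B}\log n$, and also $\sum_i\varepsilon_i^2\le2n$. From now on we assume these bounds and (6.8). This event does not depend on $f_0$. On it, $n_B\asymp n|B|$ for those boxes that lie in a cube, and $|\langle\varepsilon,\psi\rangle_Q|\preceq n^{-1/2}$ for every Haar function.

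For a bounded function $v$ on $Q$, define
$$
T_kv=\sum_{\psi\in V_k}\langle v,\psi\rangle_Q\,\psi .
$$

**Lemma 5.** *We have $\|T_kv\|_\infty\le2D\|v\|_\infty$. The restriction of $T_k$ to $V_k$ is invertible, and for $u\in V_k$,*
$$
\|u\|_2\le2\|T_ku\|_2,\qquad\|u\|_\infty\preceq\|T_ku\|_\infty .
$$

*Proof.* Since $|\psi|$ is constant on its support, $|\langle v,\psi\rangle_Q\,\psi(x)|\le\|v\|_\infty\langle\psi,\psi\rangle_Q\le2\|v\|_\infty$. This gives the first bound. By (6.8), $I-T_k$ has $L^2$ operator norm at most $\theta$ on $V_k$, which gives invertibility and the second bound.

For the last bound, take $s=\lceil J/c_0\rceil$, so that $\theta^s\le1/n$, and write
$$
u=\sum_{i=0}^{s-1}(I-T_k)^iT_ku+(I-T_k)^su.
$$
By (6.9), the last term has supremum norm at most $\sqrt n\,\theta^s\|u\|_2\le\|u\|_\infty/2$. The sum has supremum norm at most $(3D)^s\|T_ku\|_\infty$. Finally, $s\log(3D)=o(\log R)$. $\square$

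#### 6.4.2. The Oracle Depth and the Coarse Residual

Put $\sigma_k=(\lambda_k2^{k\Delta}/n)^{1/2}$. Let $k=k(Q)$ be the smallest index in $\{1,\dots,J-1\}$ with $e_{k\Delta}(Q)\le\sigma_k$. It exists because $\sigma_{J-1}^2\ge2^{-dJ}R^{J-1}\ge1$. Choose $\varphi\in V_k$ with $\sup_Q|f_0-\varphi|\le\sigma_k$.

If $l\ge(k-1)\Delta$, then $\sigma_k\le(\lambda_k2^\Delta)^{1/2}\sqrt{2^l/n}$. If $\Delta\le l<(k-1)\Delta$, minimality of $k$ gives $e_l(Q)>\sigma_{k-1}=\sigma_k/(R2^\Delta)^{1/2}$. Therefore
$$
\sigma_k\le\lambda_J\,\epsilon_n(x;f_0)\quad\text{for }x\in Q.\tag{6.10}
$$

For any $k'\in\{1,\dots,J-1\}$, consider a dyadic box of depth at most $k'\Delta$ inside a cube. It is a leaf of a tree obtained from the grid by at most $\log_2n$ splits, each of probability at least $e^{-\lambda_{k'}}/d$. This tree has at most $2^\Delta+\log_2n$ leaves, and each stops with probability at least $1/2$. The box thus has price at most
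$$
w_{k'}=C\lambda_{k'}\log n.
$$

Let $\mathcal G$ be the set of forests that have $m\le n^2$ and satisfy $Z_B(f)^2\le C(1+n_B)\lambda_{k'}\log n$ for all $k'$ and all such boxes $B$. By Lemma 4(c), the second requirement fails with posterior probability at most $1/n$.

For the first requirement, note that $L\le1$ and $\Pi(m>n^2)=2^{-n^2}$. Jensen's inequality on $\{m=1\}$ gives $\int L\,d\Pi\ge\frac12\exp\{-\frac12(n+\sum_iY_i^2)\}\ge e^{-Cn}$. Hence
$$
\Pi(\mathcal G^c\mid D_n)\le2/n.
$$

For $f\in\mathcal G$ and a Haar function $\psi\in V_k$, the bounds on $Z_B$ and on the noise give $|\langle f-f_0,\psi\rangle_Q|\preceq(\lambda_k/n)^{1/2}$. Since $\|\psi\|_\infty\le2^{k\Delta/2}$, we obtain $\|T_k(f-f_0)\|_\infty\preceq\sigma_k$.

Let $u_1\in V_k$ be the solution of $T_ku_1=T_k(\varphi-f)$. By Lemma 5 and the choice of $\varphi$,
$$
\|u_1\|_\infty\preceq\sigma_k.\tag{6.11}
$$
Call a split *deep* if the node being split lies in $Q$ and has depth at least $k\Delta$. If a forest in $\mathcal G$ has no deep split, then $f\mathbb I_Q\in V_k$ and $u_1=\varphi-f$ on $Q$. In that case (6.10) and (6.11) give the bound of the theorem on $Q$.

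It remains to exclude deep splits. They do not exist when $k=J-1$, so assume $k\le J-2$.

#### 6.4.3. Deep Splits Gain Little Likelihood

Take a forest in $\mathcal G$ with $N\ge1$ deep splits in total. Let $\mathcal A$ be the collection of split nodes in $Q$ of depth exactly $k\Delta$, where nodes of different trees are counted separately. Then $|\mathcal A|\le N$. The leaves below these nodes are called deep, and there are at most $2N$ of them.

Let $P_k$ be the Lebesgue orthogonal projection onto $V_k$, and set
$$
g=\sum_{B\text{ deep}}\beta_B\mathbb I_B,\qquad q=g-P_kg.
$$
The function $q$ is a combination of at most $2ND$ Haar functions of depth greater than $k\Delta$, and $(f-q)\mathbb I_Q\in V_k$.

**Lemma 6.** $\log\{L(f)/L(f-q)\}\preceq N\lambda_k$.

*Proof.* Let $u=\varphi-(f-q)\mathbb I_Q\in V_k$. Then $u=u_1+u_2$, where $u_2\in V_k$ solves $T_ku_2=T_kq$. Since $q$ is orthogonal to $V_k$, (6.8) and Lemma 5 give
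$$
\|T_kq\|_2\le\theta\|q\|_2,\qquad\|u_2\|_2\le2\theta\|q\|_2,\qquad|\langle u_2,q\rangle_Q|\le2\theta^2\|q\|_2^2.
$$
At the design points in $Q$, the residual of $f-q$ is $\varepsilon+v+u_2$, where $v=f_0-\varphi+u_1$. By (6.11), $\sup_Q|v|\preceq\sigma_k$.

A Haar function $\psi$ appearing in $q$ has support of volume at most $2^{d-k\Delta}$. Hence
$$
|\langle\varepsilon+v,\psi\rangle_Q|\preceq n^{-1/2}+\sigma_k2^{-k\Delta/2}\preceq(\lambda_k/n)^{1/2}.
$$
Let $y$ be the largest of these absolute inner products. Then
$$
\log\frac{L(f)}{L(f-q)}=n\bar p\Big\{\langle\varepsilon+v+u_2,q\rangle_Q-\tfrac12\langle q,q\rangle_Q\Big\}
\le n\bar p\Big\{y\sqrt{2ND}\,\|q\|_2-\tfrac14\|q\|_2^2\Big\}.
$$
The right side is at most $2n\bar p\,y^2ND\preceq N\lambda_k$. $\square$

#### 6.4.4. Exchanging Deep Splits for New Trees

Prune the forest at the nodes in $\mathcal A$, and give the new leaves independent standard normal values $\xi_A$. The pruned forest represents
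$$
f^\circ=f-g+\sum_{A\in\mathcal A}\xi_A\mathbb I_A.
$$
Since $f-q=(f-g)+P_kg$, Lemma 4(a) with zero coefficients gives
$$
L(f-q)\le(1+n)^{N/2}E_\xi L(f^\circ+P_kg).
$$

By (6.7), each deep leaf $B$ contributes to $P_kg$ at most $2^dD$ terms $c\,\mathbb I_{B'}$. In each term $|c|\le|\beta_B|$, and $B'\subset Q$ is dyadic of depth at most $k\Delta$. Divide each term into $1+\lfloor|\beta_B|/\sqrt{w_k}\rfloor$ equal parts.

Each part has squared coefficient at most $w_k$, so it contributes at most $2w_k$ to the exponent in Lemma 4(b). The total contribution of $B$ is at most
$$
2^{d+1}D\big(w_k+|\beta_B|\sqrt{w_k}\big)\le\beta_B^2/4+CD^2w_k.
$$
Combine this with Lemma 6, and recall that $\lambda_{k+1}=R\lambda_k$. We obtain
$$
L(f)\le\exp\Big\{\frac{N\lambda_{k+1}}4+\sum_{B\text{ deep}}\frac{\beta_B^2}4\Big\}\,E_\xi L^*(f^\circ).\tag{6.12}
$$

We now integrate (6.12) against the prior, using three facts.

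- Given the pruned trees, the original trees are determined by $N$ triples consisting of a tree, a node and a coordinate. Since $m\le n^2$, there are at most $(dn^3)^N$ choices.
- By (2.4), each choice has prior probability at most $(2e^{-\lambda_{k+1}})^N$ times that of the pruned trees.
- The deep leaf values do not enter $f^\circ$. Since $Ee^{\beta^2/4}=\sqrt2$, integrating them contributes at most $2^N$.

The remaining leaf values, together with the $\xi_A$, have exactly the prior law of the leaf values of the pruned forest. Therefore
$$
\int_{\mathcal G\cap\{N\ge1\}}L\,d\Pi\le\sum_{N\ge1}\big(4dn^3e^{-3\lambda_{k+1}/4}\big)^N\int L^*d\Pi\le e^{-R/2}\int L\,d\Pi,
$$
where the last step uses (6.6).

There are at most $n$ cubes. With posterior probability at least $1-2/n-ne^{-R/2}$, the forest therefore lies in $\mathcal G$ and has no deep split in any cube. On that event, (6.10) and (6.11) give
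$$
|f(x)-f_0(x)|\le R\lambda_J\,\epsilon_n(x;f_0)\quad\text{for all }x.
$$
Since $R\lambda_J\le\exp\{C(\log n)^{3/4}\}$, the theorem follows. $\square$

*Proof of Corollary 1.* Fix $x$ and write $d_*=d_*(x)$. The cube $Q(x)$ lies in the ball of radius $\eta$ around $x$.

For a component $h$ in Definition 1 and an integer $l\ge0$, halve coordinate $i\in I$ of the cube $\lfloor l/(\alpha_id_*)\rfloor$ times. The resulting boxes have depth at most $\Delta+l$, and $h$ varies on each by at most $2dM2^{-l/d_*}$. Adding the components gives $e_{\Delta+l}(Q(x))\le2dM^22^{-l/d_*}$.

With $l=\lceil d_*(2+d_*)^{-1}\log_2n\rceil$, this yields
$$
\epsilon_n(x;f_0)\le\big(2dM^2+2^{(\Delta+1)/2}\big)\,n^{-1/(2+d_*)}.
$$
The prefactor is absorbed into $M_n$. $\square$
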